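\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rd}{\operatorname{rd}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Sym}{\operatorname{S}}
\newcommand{\Alt}{\operatorname{A}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title[Connected groups in characteristic $2$]{Hilbert's 13th Problem for Connected Groups in Characteristic $2$}
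\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resolvent degree $\rd_k(G)$ of an algebraic group $G$ over a field $k$ is the least $d$ such that every $G$-torsor can be split by repeatedly adjoining algebraic functions of at most $d$ variables. Reichstein proved that $\rd_k(G) \leqslant 5$ when $G$ is connected and conjectured that $\rd_k(G) \leqslant 1$. We prove that $\rd_k(G) \leqslant 3$ for every connected group $G$ over a field $k$ of characteristic $2$. We also show that in characteristic $2$ every group of type $E_8$ is split by a tower of field extensions of degree at most $9$. The conjecture itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

In its algebraic form, Hilbert's 13th Problem concerns the number of variables needed to solve the general equation of degree $n$ by a composition of algebraic functions. This number is the resolvent degree $\rd_{\bbC}(\Sym_n)$ of the symmetric group; see~\cite{fw} for its history and~\cite{rs} for recent upper bounds. Resolvent degree was defined for finite groups by Farb and Wolfson~\cite{fw}, and for algebraic groups over any field $k$ by Reichstein~\cite{rei}.

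The main theorem of~\cite{rei} says that a connected group $G$ satisfies $\rd_k(G) \leqslant 5$, and that $\rd_k(G) \leqslant 1$ unless $G$ has a simple component of type $E_8$. Reichstein conjectured that this exception is unnecessary~\cite[Conjecture 1.4]{rei}. Edens and Reichstein~\cite{er} have since shown that the classical bounds for several finite groups can be lowered in small prime characteristic. We know of no improvement of the bound for connected groups in the literature. Our main result is the following.

\begin{thm} \label{thm.main}
Let $k$ be a field of characteristic $2$ and $G$ be a connected algebraic group over $k$, not necessarily smooth or affine. Then
\[ \rd_k(G) \leqslant 3 . \]
\end{thm}

Behind Reichstein's conjecture lies a question of Tits: can every $E_8$-torsor be split by radicals? The standard way to split such a torsor is to split a maximal torus, and the Galois group of a generic torus has the simple group $\Omega_8^+(2)$ as a composition factor. The smallest permutation degree of this group is $120$. Our second result shows that in characteristic $2$ equations of much smaller degree suffice.

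\begin{thm} \label{thm.tower}
Let $K$ be a field of characteristic $2$ and $G$ be a simple group of type $E_8$ over $K$. Then there is a tower of fields $K = K_0 \subset K_1 \subset \dots \subset K_r$ such that $[K_i : K_{i-1}] \leqslant 9$ for each $i$ and $G$ splits over $K_r$.
\end{thm}

\begin{cor} \label{cor.S9}
For $k$ and $G$ as in Theorem~\ref{thm.main}, $\rd_k(G) \leqslant \rd_k(\Sym_9)$.
\end{cor}

The bound in~\cite{rei} comes from the inequality $\rd_k(E_8) \leqslant \rd_k(W)$, where $W$ is the Weyl group. This amounts to fixing a maximal torus and solving equations in its $8$-dimensional Lie algebra. We let the torus vary, and solve equations in the whole $248$-dimensional Lie algebra $\frg$. In characteristic $2$ the operation $x \mapsto x^{[2]}$ gives rise to invariant forms $m_0, \dots, m_4$ on $\frg$ of degrees $2$, $3$, $5$, $9$ and $17$. There is enough room in $\bbP(\frg)$ to find a line on which $m_0$, $m_1$ and $m_2$ vanish, using only equations of degree at most $5$. On this line every zero of $m_3$ is a zero of $m_4$. This allows us to find a zero of $m_4$ by solving an equation of degree at most $17 - 9 = 8$. The resulting point satisfies four independent invariant equations, which leaves $7 - 4 = 3$ parameters. The argument gives no new bound on $\rd_k(W)$ itself.

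Several of the ingredients are old. The line is found by Sylvester's method of obliteration~\cite{sylvester}; see~\cite{hs} for a modern treatment. The restrictions of the forms $m_i$ to a Cartan subalgebra are the Frobenius twists of a quadratic form over $\bbF_2$ studied by Quillen~\cite{quillen}, and Lemma~\ref{lem.frobenius}(a) is essentially due to him. The numbers $2, 3, 5, 8, 9$ are the first five degrees in Kac's list of generalized invariants of $W$ modulo $2$; see~\cite{kac, kn}. The use of finite classical groups in their defining characteristic to bound resolvent degree comes from~\cite{er}. We include proofs of the facts we need from these sources.

Section~\ref{sect.fields} collects preliminaries on fields closed at level $d$, and Section~\ref{sect.lines} carries out Sylvester's count. Section~\ref{sect.lattice} studies the $E_8$ lattice modulo $2$. Section~\ref{sect.splitting} gives a criterion for a group of type $E_8$ to be split, and Section~\ref{sect.invariants} constructs the invariant forms. The theorems are proved in Sections~\ref{sect.proof-main} and~\ref{sect.proof-tower}. Section~\ref{sect.open} describes what is left open.

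\section{Preliminaries on fields closed at level $d$}
\label{sect.fields}

We write $\Kbar$ for an algebraic closure of a field $K$ and $\Gal(K)$ for the absolute Galois group. All actions of $\Gal(K)$ are continuous. As a group, $E_8$ will mean the split simple group of this type.

Let $K$ be a field containing $k$. A finite extension $L/K$ has \emph{level $\leqslant d$} if $L$ embeds over $K$ in the top of a finite tower of finite extensions of $K$, each step of which descends to a subfield of transcendence degree $\leqslant d$ over $k$. The field $K$ is \emph{closed at level $d$} if it has no non-trivial extension of level $\leqslant d$. We will use the following results of~\cite{rei}.

\begin{prop} \label{prop.known}
Let $d \geqslant 1$ and let $G$ be an algebraic group over $k$.

\smallskip
(a) A field closed at level $d$ is perfect and has no non-trivial solvable extension.

\smallskip
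(b) $\rd_k(G) \leqslant d$ if and only if $H^1(K, G) = 1$ for every field $K \supset k$ closed at level $d$.

\smallskip
(c) If $G$ is connected, then $\rd_k(G) \leqslant \max \{ 1, \, \rd_k(E_8) \}$.
\end{prop}

Parts (a) and (b) are \cite[Corollary 6.5]{rei} and \cite[Proposition 8.1(b)]{rei}. Part (c) is the outcome of \cite[Section 16]{rei}. There it is shown that, after passing to $\overline{k}$, the number $\rd_k(G)$ is bounded by the maximum of $1$ and the resolvent degrees of the simple components of $G$, and that components of type other than $E_8$ have resolvent degree $\leqslant 1$.

\begin{defn} \label{def.degree}
A field $K$ is \emph{closed in degree $n$} if it has no non-trivial field extension of degree $\leqslant n$.
\end{defn}

Over such a field every binary form of positive degree $\leqslant n$ has a non-trivial zero. Moreover, $\Gal(K)$ can only act trivially on a set with at most $n$ elements. A field of characteristic $2$ which is closed in degree $2$ is perfect.

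If $V$ is a finite-dimensional $\bbF_2$-vector space with a linear action of $\Gal(K)$, and $K$ is perfect of characteristic $2$, we let $\Gal(K)$ act on $V \otimes \Kbar$ through both factors.

\begin{lem} \label{lem.fixed}
Assume that $\Char(k) = 2$ and that $K \supset k$ is closed at level $d \geqslant 1$. Let $\rho \colon \Gal(K) \to \GL(V)$ be a finite-dimensional representation over $\bbF_2$, and let $Z \subset \bbP(V)$ be a closed $\bbF_2$-subscheme of dimension $\leqslant d$. Suppose $0 \neq z \in V \otimes \Kbar$ is fixed by $\Gal(K)$ and $[z] \in Z(\Kbar)$. Then $z \in V^{\Gal(K)} \otimes \Kbar$. In particular, $V^{\Gal(K)} \neq 0$.
\end{lem}

\begin{proof}
Consider the finite set
\[ \Sigma = \{ \lambda(z)/\mu(z) \; | \; \lambda, \mu \in V^*, \; \mu(z) \neq 0 \} \subset \Kbar . \]
Since $z$ is fixed, $\tau(\lambda(z)) = (\tau \lambda)(z)$ for all $\tau \in \Gal(K)$ and $\lambda \in V^*$. Hence $\Gal(K)$ permutes $\Sigma$. The field $E = k(\Sigma)$ is the residue field of a point of $Z_k$, so $\trdeg_k(E) \leqslant d$.

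Let $a \in \Sigma$. Its minimal polynomial over $K$ has all of its roots in $\Sigma$, and thus has coefficients in $E \cap K$. Therefore $K(a)/K$ descends to $E \cap K$ and has level $\leqslant d$. We conclude that $\Sigma \subset K$. In other words, $z = c z'$ for some $c \in \Kbar^{\, *}$ and $z' \in V \otimes K$.

The invariance of $z$ now reads $\rho(\tau) z' = (c/\tau(c)) z'$. Thus the finite group $\rho(\Gal(K))$ acts on the line $K z'$ by a character. The image of this character is cyclic, so it is trivial by Proposition~\ref{prop.known}(a). Hence $z' \in V^{\Gal(K)} \otimes K$.
\end{proof}

The next corollary restates the known inequality $\rd_k(\Sym_8) \leqslant 3$ in characteristic $2$; cf.~\cite{er}.

\begin{cor} \label{cor.octic}
If $\Char(k) = 2$ and $K \supset k$ is closed at level $3$, then $K$ is closed in degree $8$.
\end{cor}

\begin{proof}
As $K$ is perfect, we need to show that every homomorphism $\rho \colon \Gal(K) \to \Sym_8$ is trivial. Since $K$ has no quadratic extension, the image of $\rho$ lies in $\Alt_8 \simeq \GL_4(\bbF_2)$. Apply Lemma~\ref{lem.fixed} with $V = \bbF_2^4$ and $Z = \bbP^3$. By Galois descent the fixed vectors span $V \otimes \Kbar$, and by the lemma they all lie in $V^{\Gal(K)} \otimes \Kbar$. Hence $\rho$ is trivial.
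\end{proof}

\section{Lines on intersections of hypersurfaces}
\label{sect.lines}

\begin{prop} \label{prop.line}
Let $K$ be a field closed in degree $5$ and let $n \geqslant 137$. Then any three forms of degrees $2$, $3$ and $5$ on $\bbP^n_K$ vanish on a common line defined over $K$.
\end{prop}

Fix a field $K$ closed in degree $5$. By a \emph{system of type} $\br = (r_2, r_3, r_4, r_5)$ we mean a list of forms over $K$, of which $r_j$ have degree $j$. Zero forms are allowed. Let $P(\br)$ be the least $N \geqslant 0$ such that, for all $n \geqslant N$, every system of type $\br$ on $\bbP^n_K$ vanishes at a $K$-point. Define $L(\br)$ in the same way, with a $K$-line in place of a $K$-point. A priori these numbers may be infinite. Clearly $P(0,0,0,0) = 0$. Set
\[ |\br| = r_2 + r_3 + r_4 + r_5 \quad \text{and} \quad \br' = (|\br|, \; r_3 + r_4 + r_5, \; r_4 + r_5, \; r_5) . \]

\begin{lem} \label{lem.sylvester} (cf.~\cite{sylvester, hs})
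(a) If $\mathbf{s}$ is obtained by increasing one entry of $\br$ by $1$, then $P(\mathbf{s}) \leqslant L(\br)$.

\smallskip
(b) $L(\br) \leqslant |\br| + 1 + P(\br')$.
\end{lem}

\begin{proof}
(a) Choose a $K$-line on which the subsystem of type $\br$ vanishes. The remaining form has degree $\leqslant 5$, so it vanishes at a $K$-point of this line.

(b) Consider a system of type $\br$ on $\bbP^n$, where $n \geqslant |\br| + 1 + P(\br')$. By adding zero forms we can enlarge it to a system of type $\br'$. Hence it vanishes at a $K$-point $[x]$. Choose a $K$-hyperplane $H$ not containing $[x]$. For each form $f$ in the system write
\[ f(x + ty) = \sum_{i = 1}^{\deg(f)} t^i f_i(y) , \]
where $f_i$ is a form of degree $i$. The $|\br|$ linear forms $f_1$ cut out a linear subspace of $H$ of dimension at least $n - 1 - |\br| \geqslant P(\br')$. On this subspace the forms $f_i$ with $i \geqslant 2$ make up a system of type $\br'$, so they vanish at a $K$-point $[y]$. The original system vanishes on the line joining $[x]$ and $[y]$.
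\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.line}]
Repeated use of Lemma~\ref{lem.sylvester} gives
\begin{align*}
L(1,1,0,1) & \leqslant 4 + P(3,2,1,1), \\
P(3,2,1,1) \leqslant L(3,2,1,0) & \leqslant 7 + P(6,3,1,0), \\
P(6,3,1,0) \leqslant L(6,3,0,0) & \leqslant 10 + P(9,3,0,0), \\
P(9,3,0,0) \leqslant L(9,2,0,0) & \leqslant 12 + P(11,2,0,0), \\
P(11,2,0,0) \leqslant L(11,1,0,0) & \leqslant 13 + P(12,1,0,0), \\
P(12,1,0,0) \leqslant L(12,0,0,0) & \leqslant 13 + P(12,0,0,0).
\end{align*}
Similarly $P(r,0,0,0) \leqslant r + P(r-1,0,0,0)$ for $r \geqslant 1$, so that $P(12,0,0,0) \leqslant 78$. Adding up, we obtain $L(1,1,0,1) \leqslant 59 + 78 = 137$.
\end{proof}

\section{The $E_8$ lattice modulo $2$}
\label{sect.lattice}

Let $\Lambda$ be the $E_8$ lattice, normalized so that $(\alpha, \alpha) = 2$ for each root $\alpha$. Its isometry group is the Weyl group $W$. Let $V = \Lambda/2\Lambda$, with the quadratic form $q(v) = \frac{1}{2}(v,v) \bmod 2$ and its polar form $b(v,w) = q(v+w) - q(v) - q(w)$.

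We recall two standard facts; see~\cite{cs}. First, $b$ is non-degenerate and $V$ contains a $4$-dimensional totally singular subspace, that is, one on which $q$ vanishes. Second, in each non-zero class of $\Lambda/2\Lambda$ the shortest vectors form either one pair $\pm \alpha$ of roots ($120$ classes) or eight pairs $\pm v$ of vectors with $(v,v) = 4$ ($135$ classes).

Let $\Omega$ be an algebraically closed field of characteristic $2$. Extend $q$ and $b$ to $V_{\Omega} = V \otimes \Omega$, and let $\sigma$ be the additive bijection of $V_{\Omega}$ given by $\sigma(v \otimes c) = v \otimes c^2$. Then
\begin{equation} \label{e.sigma}
q(\sigma x) = q(x)^2 \quad \text{and} \quad b(\sigma x, \sigma y) = b(x,y)^2 .
\end{equation}
Set
\begin{equation} \label{e.mi}
m_0(x) = q(x) \quad \text{and} \quad m_i(x) = b(x, \sigma^i x) \quad \text{for $i \geqslant 1$.}
\end{equation}
Each $m_i$ is a form of degree $2^i + 1$ with coefficients in $\bbF_2$.

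\begin{lem} \label{lem.frobenius}
Let $x \in V_{\Omega}$ satisfy $m_0(x) = m_1(x) = m_2(x) = 0$.

\smallskip
(a) (cf.~\cite{quillen}) If $m_3(x) = 0$, then the span of the vectors $\sigma^i x$, $i \geqslant 0$, equals $U_0 \otimes \Omega$ for a totally singular subspace $U_0 \subset V$. In particular, $\dim(U_0) \leqslant 4$ and $m_4(x) = 0$.

\smallskip
(b) If $m_3(x) \neq 0$, then $x, \sigma x, \dots, \sigma^5 x$ are linearly independent.
\end{lem}

\begin{proof}
Write $x_i = \sigma^i x$. By~\eqref{e.sigma}, $q(x_i) = 0$ for all $i$, and $b(x_i, x_j) = m_{j-i}(x)^{2^i}$ for $i < j$.

(a) The subspace $U = \Span(x_0, x_1, x_2, x_3)$ is totally singular. We claim that $\sigma U = U$.

Suppose $\dim(U) < 4$. Then $x_j \in \Span(x_0, \dots, x_{j-1})$ for some $j \leqslant 3$. This span is then $\sigma$-stable and equal to $U$, and the claim follows.

Suppose $\dim(U) = 4$. The $4$-dimensional totally singular subspaces of $V_{\Omega}$ fall into two families, and two of them lie in the same family exactly when their intersection has even dimension; see~\cite[Chapter III]{chevalley}. Choose such a subspace $M$ defined over $\bbF_2$. Then $\sigma M = M$, so $\dim(\sigma U \cap M) = \dim(U \cap M)$. Hence $U$ and $\sigma U$ lie in the same family. Their intersection has even dimension and contains $x_1$, $x_2$ and $x_3$, so $\sigma U = U$. This proves the claim.

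The reduced echelon basis of $U$ with respect to a basis of $V$ is unique, hence fixed by $\sigma$. Thus it lies in $V$, and part (a) follows.

(b) The Gram matrix of $x_0, \dots, x_5$ has the block form
$\left( \begin{smallmatrix} 0 & A \\ A^{\rm t} & 0 \end{smallmatrix} \right)$,
where $A = \big( b(x_i, x_{3+j}) \big)_{0 \leqslant i, j \leqslant 2}$. The matrix $A$ is upper triangular, with diagonal entries $m_3(x)$, $m_3(x)^2$ and $m_3(x)^4$. Hence the Gram matrix is invertible.
\end{proof}

\begin{prop} \label{prop.threefold}
The closed subscheme $Z \subset \bbP(V) = \bbP^7_{\bbF_2}$ given by
\[ m_0 = m_1 = m_2 = m_4 = 0 \]
has dimension at most $3$.
\end{prop}

\begin{proof}
We may work over $\Omega$. By Lemma~\ref{lem.frobenius}(a), the locus $m_3 = 0$ in $Z$ is covered by finitely many linear subspaces $\bbP(U_0 \otimes \Omega)$, each of dimension $\leqslant 3$.

Now let $[x]$ be a point of $Z$ with $m_3(x) \neq 0$. Since $\sigma$ has zero differential, the differential of $m_i$ at $x$ is the linear form $b( \, \cdot \, , \sigma^i x)$. This holds for $i = 0$ as well. By Lemma~\ref{lem.frobenius}(b) and the non-degeneracy of $b$, these linear forms are independent for $i = 0, 1, 2, 4$. Hence $Z$ is smooth of dimension $3$ at $[x]$.
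\end{proof}

\section{A splitting criterion for groups of type $E_8$}
\label{sect.splitting}

In this section $K$ is a perfect field, $G$ is a simple group of type $E_8$ over $K$, and $\frg = \Lie(G)$. If $T \subset G$ is a maximal $K$-torus, we identify the cocharacter lattice of $T_{\Kbar}$ with $\Lambda$, and roots with coroots. The group $\Gal(K)$ then acts on $\Lambda$ through $W$.

Recall that a semisimple $K$-group is \emph{isotropic} if it contains a non-trivial split torus. We will use the following consequence of Kempf's rationality theorem~\cite[Section 4]{kempf}.

\begin{thm}[Kempf] \label{thm.kempf}
Let $H$ be a semisimple group over a perfect field $K$, acting linearly on a finite-dimensional $K$-vector space $M$. If $0$ lies in the closure of the $H(\Kbar)$-orbit of some non-zero vector of $M$, then $H$ is isotropic.
\end{thm}

\begin{lem} \label{lem.torus}
If $G$ is anisotropic, then every $z \in \frg$ lies in $\Lie(T)$ for some maximal $K$-torus $T$ of $G$.
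\end{lem}

\begin{proof}
Since $K$ is perfect, the nilpotent part $z_n$ of $z$ is defined over $K$. Over $\Kbar$ it lies in the Lie algebra of the unipotent radical of a Borel subgroup~\cite[14.25, 14.26]{borel}, so a suitable cocharacter contracts it to $0$. By Theorem~\ref{thm.kempf}, $z_n = 0$. Thus $z$ is semisimple, and $z \in \Lie(T_1)$ for a maximal torus $T_1$ of $G_{\Kbar}$~\cite[11.8]{borel}.

Let $C$ be the identity component of the reduced centralizer of $z$. It is defined over $K$, and $C_{\Kbar}$ contains $T_1$. By~\cite[18.2]{borel}, $C$ has a maximal torus $T$ defined over $K$. The tori $T_{\Kbar}$ and $T_1$ are conjugate under $C(\Kbar)$, which fixes $z$. Hence $z \in \Lie(T)$.
\end{proof}

Part (a) of the next proposition is a variant of Tits' theorem on groups of type other than $E_8$, which is discussed in~\cite[Section 16]{rei}. We give a proof because we need to control the degrees of the extensions involved.

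\begin{prop} \label{prop.split}
Assume that $K$ is perfect and closed in degree $8$.

\smallskip
(a) If $G$ is isotropic, then $G$ is split.

\smallskip
(b) If $G$ has a maximal $K$-torus for which $\Gal(K)$ fixes a non-zero element of $\Lambda/2\Lambda$, then $G$ is split.
\end{prop}

\begin{proof}
(a) Let $S \neq 1$ be a maximal split torus of $G$, let $T$ be a maximal $K$-torus containing $S$, and let $\Gamma \subset W$ be the image of $\Gal(K)$. The cocharacter lattice of $S$ is $\Lambda^{\Gamma}$. The roots orthogonal to $\Lambda^{\Gamma}$ form a root system $\Psi$, whose Dynkin diagram is a proper subdiagram of that of $E_8$. The pointwise stabilizer of $\Lambda^{\Gamma}$ in $W$ is the Weyl group $W(\Psi)$; see~\cite[V.3.3]{bourbaki}. Hence $\Gamma \subset W(\Psi)$ and $\Lambda^{\Gamma} = \Psi^{\perp}$. It follows that the centralizer of $S$ is $S \cdot H$, where $H$ is an anisotropic semisimple $K$-group with root system $\Psi$. We need to show that $\Psi$ is empty.

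Suppose $\Psi$ has a component of type $A_n$ or $D_n$; here $n \leqslant 7$. The Weyl group of this component acts faithfully on a set of $n + 1$ elements in the first case, and on a set of $n$ pairs $\pm e_i$ in the second. Since $K$ is closed in degree $8$, the group $\Gamma$ acts trivially on the first set. In the second case it fixes each pair, and hence each member of each pair. Thus $\Gamma$ fixes the roots of this component. This is impossible, because they are orthogonal to $\Lambda^{\Gamma}$.

It remains to exclude the cases where $\Psi$ is of type $E_6$ or $E_7$. Restrict to $S$ the simple root adjacent to the diagram of $\Psi$, and let $M \subset \frg$ be the corresponding weight space of $S$. This is a representation of $H$ defined over $K$. Over $\Kbar$ it is a minuscule representation, of dimension $27$ or $56$, respectively. The group $(S \cdot H)(\Kbar)$ has finitely many orbits on $M \otimes \Kbar$; see~\cite{richardson} or~\cite[Theorem 2]{abs}. As $S$ acts by scalars, $H(\Kbar)$ has a dense orbit in $\bbP(M \otimes \Kbar)$.

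There is a non-zero $H$-invariant form $f$ on $M$ of degree $d = 3$ or $4$, respectively. Indeed, over $\Kbar$ one is obtained from a primitive integral multiple of the classical cubic or quartic invariant, and taking invariants commutes with field extension. Choose $0 \neq v \in M$ with $f(v) = 0$, which is possible because $d \leqslant 8$. If $g$ is any invariant form of degree $e > 0$, then $g^d/f^e$ is constant on the dense orbit. Hence $g^d$ is a scalar multiple of $f^e$, and $g(v) = 0$. Invariants of a reductive group separate disjoint closed invariant subsets, so $0$ lies in the closure of the orbit of $v$. By Theorem~\ref{thm.kempf}, $H$ is isotropic, a contradiction.

\smallskip
(b) The group $\Gal(K)$ permutes the shortest vectors in the fixed class. These form at most eight pairs $\pm v$. Hence $\Gal(K)$ fixes each pair, and then each vector. Thus the torus has a non-trivial cocharacter defined over $K$, and part (a) applies.
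\end{proof}

\section{Invariant forms on the Lie algebra}
\label{sect.invariants}

On the Chevalley Lie algebra of type $E_8$ over $\bbZ$, the reduced Killing form $q(x) = \frac{1}{120} \operatorname{tr}\big( \operatorname{ad}(x)^2 \big)$ has integer coefficients; cf.~\cite{gn}. Indeed, in a Chevalley basis with $[e_{\alpha}, e_{-\alpha}] = \alpha$,
\[ q \Big( h + \sum_{\alpha} c_{\alpha} e_{\alpha} \Big) = \frac{1}{2}(h,h) + \sum_{\alpha > 0} c_{\alpha} c_{-\alpha} \qquad (h \in \Lambda) . \]
The Chevalley group scheme preserves $q$, since it is flat over $\bbZ$ and its generic fiber does.

Now let $K$ be a perfect field of characteristic $2$, and $G$ be a simple group of type $E_8$ over $K$. Since $E_8$ is its own automorphism group, $G$ is the twist of $E_8$ by an $E_8$-torsor, and this torsor is trivial if and only if $G$ is split. Twisting $q$ yields a $G$-invariant quadratic form on $\frg = \Lie(G)$, defined over $K$. We again call it $q$, and write $b$ for its polar form.

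The Lie algebra $\frg$ is restricted. Its $2$-operation $\sigma(x) = x^{[2]}$ is $G$-equivariant and satisfies
\[ \sigma(cx) = c^2 \sigma(x) \quad \text{and} \quad \sigma(x + y) = \sigma(x) + [x,y] + \sigma(y) . \]
Thus $\sigma \colon \frg \to \frg$ is a homogeneous polynomial map of degree $2$, defined over $K$. Consequently the formulas~\eqref{e.mi} define $G$-invariant forms $m_i$ on $\frg$, of degree $2^i + 1$, with coefficients in $K$.

This notation agrees with that of Section~\ref{sect.lattice}. If $T$ is a maximal torus of $G_{\Kbar}$, then
\begin{equation} \label{e.cartan}
\Lie(T) = \Lambda \otimes_{\bbZ} \Kbar = V \otimes_{\bbF_2} \Kbar ,
\end{equation}
and $(v \otimes c)^{[2]} = v \otimes c^2$. So $q$, $\sigma$ and $m_i$ restrict to the objects of the same name on $V \otimes \Kbar$. If $T$ is defined over $K$, then~\eqref{e.cartan} is $\Gal(K)$-equivariant.

\begin{lem} \label{lem.m4}
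Let $x \in \frg \otimes \Kbar$. If $m_i(x) = 0$ for $i = 0, 1, 2, 3$, then $m_4(x) = 0$.
\end{lem}

\begin{proof}
By~\cite[14.25]{borel}, $x \in \Lie(B)$ for some Borel subgroup $B$ of $G_{\Kbar}$. Let $T$ be a maximal torus of $B$. A regular dominant cocharacter of $T$ contracts $x$ to its component $h \in \Lie(T)$. By invariance, $m_i(x) = m_i(h)$ for all $i$. Now apply Lemma~\ref{lem.frobenius}(a) to $h$.
\end{proof}

\begin{prop} \label{prop.zero}
(a) If $K$ is closed in degree $8$, then $m_0$, $m_1$, $m_2$ and $m_4$ have a common zero $0 \neq z \in \frg$.

\smallskip
(b) If $K$ is closed in degree $9$, then $m_0$, $m_1$, $m_2$ and $m_3$ have a common zero $0 \neq z \in \frg$.
\end{prop}

\begin{proof}
The forms $m_0$, $m_1$ and $m_2$ have degrees $2$, $3$ and $5$. By Proposition~\ref{prop.line} they vanish on a $K$-line $\ell \subset \bbP(\frg) = \bbP^{247}$. Let $f$ and $g$ be the restrictions of $m_3$ and $m_4$ to $\ell$. These are binary forms over $K$, of degrees $9$ and $17$. In part (b), $f$ vanishes at a $K$-point of $\ell$, and we are done.

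In part (a) we need a $K$-point of $\ell$ where $g$ vanishes. By Lemma~\ref{lem.m4}, every zero of $f$ in $\ell(\Kbar)$ is a zero of $g$. If $f$ is zero or reducible over $K$, then $f$ vanishes at a $K$-point, because $K$ is closed in degree $8$. Then $g$ vanishes there too.

Suppose $f$ is irreducible over $K$. Since $K$ is perfect, $f$ has nine distinct zeros in $\ell(\Kbar)$. Hence $g = fh$, where $h$ is a binary form of degree $8$ over $K$, possibly zero. Now $h$ vanishes at a $K$-point of $\ell$, and so does $g$.
\end{proof}

\section{Proof of Theorem~\ref{thm.main}}
\label{sect.proof-main}

By Proposition~\ref{prop.known}(c) it suffices to show that $\rd_k(E_8) \leqslant 3$. By Proposition~\ref{prop.known}(b), this means that every simple group $G$ of type $E_8$ over a field $K \supset k$ closed at level $3$ is split.

Assume that $G$ is not split. The field $K$ is perfect, and it is closed in degree $8$ by Corollary~\ref{cor.octic}. Hence $G$ is anisotropic, by Proposition~\ref{prop.split}(a). Proposition~\ref{prop.zero}(a) provides an element $0 \neq z \in \Lie(G)$ with
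\[ m_0(z) = m_1(z) = m_2(z) = m_4(z) = 0 . \]
By Lemma~\ref{lem.torus}, $z \in \Lie(T)$ for some maximal $K$-torus $T$. Using~\eqref{e.cartan}, view $z$ as a $\Gal(K)$-fixed vector in $V \otimes \Kbar$, where $V = \Lambda/2\Lambda$ carries the Galois action defined by $T$.

The point $[z]$ lies on the scheme $Z$ of Proposition~\ref{prop.threefold}, which has dimension $\leqslant 3$. By Lemma~\ref{lem.fixed}, $\Gal(K)$ fixes a non-zero element of $V$. Proposition~\ref{prop.split}(b) now shows that $G$ is split, a contradiction. \qed

\section{Proof of Theorem~\ref{thm.tower}}
\label{sect.proof-tower}

Consider the subfields of $\Kbar$ that can be reached from $K$ by a finite tower with steps of degree $\leqslant 9$. This collection is closed under composita, and its union is a field closed in degree $9$. If $G$ splits over the union, then it splits over a member of the collection. It is therefore enough to show that $G$ is split when $K$ is closed in degree $9$. Such a field $K$ is perfect.

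Assume that $G$ is not split. By Proposition~\ref{prop.split}(a) it is anisotropic. By Proposition~\ref{prop.zero}(b) and Lemma~\ref{lem.torus}, there are a maximal $K$-torus $T$ and an element $0 \neq z \in \Lie(T)$ with $m_i(z) = 0$ for $i = 0, 1, 2, 3$.

Let $U \subset V \otimes \Kbar$ be the span of the vectors $\sigma^i z$, $i \geqslant 0$. These vectors are defined over $K$, so $U$ is $\Gal(K)$-stable, and hence so is $U_0 = U \cap V$. By Lemma~\ref{lem.frobenius}(a), $1 \leqslant \dim(U_0) \leqslant 4$. Thus $\GL(U_0)$ embeds in $\GL_4(\bbF_2) \simeq \Alt_8$. Since $K$ is closed in degree $8$, the group $\Gal(K)$ acts trivially on $U_0$. By Proposition~\ref{prop.split}(b), $G$ is split, a contradiction. \qed

\begin{proof}[Proof of Corollary~\ref{cor.S9}]
Let $d = \rd_k(\Sym_9)$. By~\cite[Example 8.4]{rei} and its proof, $d \geqslant 1$ and every field $K \supset k$ closed at level $d$ is closed in degree $9$. For such $K$, Theorem~\ref{thm.tower} gives $H^1(K, E_8) = 1$. Now apply parts (b) and (c) of Proposition~\ref{prop.known}.
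\end{proof}

\section{What remains of the conjecture?}
\label{sect.open}

Theorem~\ref{thm.main} falls short of the conjectured inequality $\rd_k(G) \leqslant 1$ in two ways.

First, in characteristic $2$ we do not know whether $3$ can be lowered. By Corollary~\ref{cor.S9}, the conjecture would follow in this characteristic if $\rd_k(\Sym_9) = 1$. Equivalently, a connected counterexample would show that the general equation of degree $9$ cannot be solved by algebraic functions of one variable. This would then hold over $\bbC$ as well, by~\cite[Theorem 1.3]{rei}.

Second, we prove nothing new in other characteristics. The specialization theorem~\cite[Theorem 1.3]{rei} carries upper bounds from characteristic $0$ to characteristic $2$, but not back. Our argument depends on having three independent invariants of degree at most $5$. In characteristic $p > 2$ the analogues of $m_0$, $m_1$ and $m_2$ have degrees $2$, $p + 1$ and $p^2 + 1$. In characteristic $0$ the first three basic invariants have degrees $2$, $8$ and $12$. For a line on even one hypersurface of degree $8$, the recursion of Lemma~\ref{lem.sylvester} already asks for more than the $248$ variables available.

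\end{document}
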